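\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact weak-coupling solution of the atypical BCS-BEC crossover in a harmonic waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermionic pairs in an elongated trap shrink whenever a transverse level passes through the chemical potential. This atypical BCS-BEC crossover was found numerically within the Anderson approximation. Here we solve it, with proofs and error bounds, for every resonance of a harmonic waveguide at small negative scattering length $a$. We use the Bogoliubov-de Gennes pairing theory with all intersubband terms and a renormalized three-dimensional contact interaction. A sum rule locks all occupied subbands to one gap, which obeys a single scalar equation. The crossover curves are elliptic-integral expressions whose shape is the same at every resonance. The pair size scales as $|a|^{-1}$ in the resonant subbands, as $|a|^{-2}$ in the deep subbands, and as $|a|^{-3/2}$ for the total condensate. The total size thus varies as the power $-3/4$ of the gap, in place of the BCS power $-1$. Between resonances it is exponentially large, and we obtain both the exponent and the prefactor.
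\end{abstract}

\maketitle

\section{Introduction}

The passage from overlapping Cooper pairs to a Bose-Einstein condensate (BEC) of molecules is usually driven by the interaction strength or the density~\cite{cross}. Shanenko \textit{et al.}~\cite{source} showed that size quantization offers another route. In a cigar-shaped Fermi gas the condensate is shared among subbands, and the pairs of a subband contract when its bottom meets the chemical potential $\mu$. They found that the size $\xi_0$ of the total pair wave function then drops more than the BCS estimate allows. Their calculation was numerical, covered the lowest resonances, and relied on the Anderson approximation~\cite{anderson} and a simplified ultraviolet subtraction. It did not give the law that replaces the BCS estimate.

Such shape resonances have long been studied in films, stripes and wires~\cite{shape}, and the contraction of pairs in an individual subband has been analyzed for nanowires and nanofilms~\cite{drop}. Later work treated the pair size in two-band models with prescribed couplings~\cite{twoband}, and the mean-field phase diagram of a waveguide with many transverse levels~\cite{dutta}. The closest analytical results are those of Valentinis \textit{et al.}~\cite{valentinis}, who obtained the band-edge behavior of the pairing temperature with intraband pairing and an energy cutoff, and of Bruun~\cite{bruun}, who treated a two-dimensional trap by neglecting intershell pairing and the variation of the gap within a shell. Rigorous weak-coupling asymptotics are known for the uniform gas~\cite{hs}. Exact and controlled results beyond mean field concern a single occupied subband~\cite{oneD}.

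In the present work we determine the ground state of the multisubband Bogoliubov-de Gennes (BdG) problem at weak coupling, over the whole period of each quantum-size oscillation. As in Ref.~\cite{source}, the temperature is zero and only the pairing field is kept. We take the gas to be uniform along its axis, which is the limit in which subbands are sharply defined. No assumption is made about the transverse shape of the order parameter. The solution changes the picture of Ref.~\cite{source} in two ways. First, the crossover is complete: there is a molecular branch that carries almost the entire pair weight, and the simplified subtraction removes it. Second, $\xi_0$ does not approach the size of the resonant pairs. It is a third length with its own exponent.

Section~\ref{sec:form} defines the model and states the sum rules and estimates that we need. Section~\ref{sec:cross} gives the solution. Section~\ref{sec:disc} proves the two technical estimates and discusses the regularization and the range of validity. We conclude in Sec.~\ref{sec:conc}.

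\section{Formalism}
\label{sec:form}

We set $\hbar=M=\omega_\perp=1$, where $M$ is the atomic mass, and write $\eps=|a|/l_\perp$ and $g=4\pi\eps$, with $l_\perp$ the oscillator length. The transverse Hamiltonian $h=(-\nabla^2+\rho^2)/2$ has shells $p=0,1,\dots$ of energy and degeneracy $p+1$. Let $P_p$ be their projectors and $\varrho_p({\bf r})=P_p({\bf r},{\bf r})$ their densities. At longitudinal momentum $k$ the single-particle energies are
\[
\lambda_p=k^2/2-\mu_p,\qquad \mu_p=\mu-p-1 .
\]
We fix $N\ge1$ and take $|\mu_N|\le1/2$. The shells $p<N$ are called deep. A shell is open if $\mu_p>0$, and then $v_p=\sqrt{2\mu_p}$.

For a function $\phi({\bf r})$ put $\phi_{pq}=P_p\phi P_q$. The symbol $\|\cdot\|$ is the $L^2$ norm of a function or the Hilbert-Schmidt norm of a matrix, and $|A|=(A^\dagger A)^{1/2}$.

The order parameter $\Delta$ is any complex function in $L^2(\mathbb R^2)$. We cut off the total transverse energy of a pair at an even integer $\Lambda\ge2N+2$, setting $\hat\Delta=\sum_{p+q\le\Lambda}\Delta_{pq}$. With $\lambda=\sum_{p\le\Lambda}\lambda_pP_p$, the BdG matrix and the grand potential per unit length, relative to the normal state, are
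\begin{equation}
H_k=\begin{pmatrix}\lambda&\hat\Delta\\ \hat\Delta^\dagger&-\lambda\end{pmatrix},\qquad
\Omega[\Delta]=\Big(\frac1g+\frac{\sqrt\Lambda}{4\pi}\Big)\|\Delta\|^2-\int\!\frac{dk}{2\pi}\Big(\frac12\Tr|H_k|-\Tr|\lambda|\Big).
\label{Omega}
\end{equation}
The counterterm gives the three-dimensional contact interaction as $\Lambda\to\infty$ (Sec.~\ref{sec:disc}). A ground state is a global minimizer of $\Omega$. Throughout, $\eps$ is sufficiently small. \emph{This smallness condition, the positive constants $c,C$, and all error bounds depend only on $N$ unless stated otherwise.} The results therefore persist as $\Lambda\to\infty$.

The longitudinal Fourier transform of the pair wave function is, up to a sign, the Nambu block $\alpha_k=\frac12(\sgn H_k)_{12}$. The root-mean-square pair size of Ref.~\cite{source} is
\begin{equation}
\xi_0^2=\int\!dk\,\|\partial_k\alpha_k\|^2\Big/\int\!dk\,\|\alpha_k\|^2 .
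\label{xi}
\end{equation}
Replacing $\alpha_k$ by $P_p\alpha_kP_p$ defines the size $\xi_0^{(p)}$ in shell $p$. The subband gaps of that shell are the singular values of $\Delta_{pp}$.

\textit{Single-subband integrals.} Consider one subband with chemical potential $\nu$ and gap $s$. Put $x=k^2/2-\nu$ and $e=(x^2+s^2)^{1/2}$, and parametrize
\[
\nu=r(2m-1),\qquad s=2r\sqrt{m(1-m)} .
\]
The substitution $k=\sqrt{2r}\tan(\vartheta/2)$ gives $e=r(1-m\sin^2\vartheta)^{1/2}/\cos^2(\vartheta/2)$. As in single-band crossover theory~\cite{elliptic}, this leads to the complete elliptic integrals $K,E$ of parameter $m$:
\begin{equation}
I(\nu,s)\equiv\int\!\frac{dk}{4\pi e}=\frac{K}{\pi\sqrt{2r}},\qquad
\int\!\frac{dk}{2\pi}\Big(1-\frac xe\Big)=\frac{2\sqrt{2r}}{\pi}\,[E-(1-m)K].
\label{I}
\end{equation}
Also $J\equiv\int dk/e^2=\pi/(r\sqrt{r-\nu})$ and $\int k^2dk/e^2=2rJ$. Integration by parts gives
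\[
4\int dk\,\frac{k^2x^2}{e^6}=\int dk\,\frac{x+k^2}{e^4}=\frac12\,\partial_\nu J-\partial_{s^2}(2rJ).
\]
The norm and second moment of the pair function are therefore
\begin{equation}
{\cal A}\equiv\int\!\frac{dk}{2\pi}\Big(\frac{s}{2e}\Big)^2=\frac{m\sqrt{2r(1-m)}}4,\qquad
{\cal B}\equiv\int\!\frac{dk}{2\pi}\Big(\partial_k\frac{s}{2e}\Big)^2={\cal A}\,\frac{4-7m+4m^2}{16r(1-m)} .
\label{AB}
\end{equation}
For $\nu=v^2/2$ in a compact subset of $(0,\infty)$ and $s\to0$, up to factors $1+O(s^2)$,
\begin{equation}
I=\frac1{\pi v}\ln\frac{8\nu}s,\qquad {\cal A}=\frac s{4v},\qquad {\cal B}=\frac v{32s}.
\label{deep}
\end{equation}
Finally let $f(\nu,s)=\int\frac{dk}{2\pi}(e-|x|)$. Since $\partial f/\partial s^2=I$ decreases with $s$, $f$ is concave in $s^2$ and $f\ge s^2I$. Equation~(\ref{I}) gives $I\le Cs^{-1/2}$, and hence $f\le Cs^{3/2}$, for all $\nu$.

\textit{Sum rules.} Let $\Pi_n$ project onto the functions $\chi(\sqrt2\,{\bf r})$ with $\chi$ in shell $n$. Let $\cal P$ be the range of $\sum_{n\le2N}\Pi_n$, that is, ${\rm e}^{-\rho^2}$ times the polynomials of degree at most $2N$. It contains
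\[
u=2\pi\varrho_N .
\]
Let ${\cal K}_p$ be the finite-rank operator with kernel $P_p({\bf r},{\bf r}')^2$, so that $\langle\phi,{\cal K}_p\phi\rangle=\|\phi_{pp}\|^2$.

\begin{lemma}\label{sum}
(a) If $p+q\le2N+1$, then $u_{pq}=\delta_{pq}P_p$. In particular, $\|u\|^2=2\pi(N+1)$.

(b) For every $\phi$ and $S$, $\sum_{p+q=S}\|\phi_{pq}\|^2=\frac1{2\pi}\sum_{n=S,S-2,\dots}\|\Pi_n\phi\|^2$.

(c) $2\pi{\cal K}_Nu=u$, and there is $\kappa>0$ such that $2\pi\|w_{NN}\|^2\le(1-\kappa)\|w\|^2$ for all $w\perp u$.
\end{lemma}

\begin{proof}
(a) Mehler's formula reads $\sum_pt^p\varrho_p=\exp[-\rho^2\frac{1-t}{1+t}]/[\pi(1-t^2)]$. Hence
\[
\sum_pt^p\int\!d^2r\,\varrho_p\,\rho^{2j}{\rm e}^{-\rho^2}=\frac{j!}{2(1-t)}\Big(\frac{1+t}2\Big)^j .
\]
For $j\le N$ the coefficient of $t^N$ is $j!/2=\frac1{2\pi}\int d^2r\,\rho^{2j}{\rm e}^{-\rho^2}$. By angular averaging, $\int uF=\int F$ whenever $F$ is ${\rm e}^{-\rho^2}$ times a polynomial of degree at most $2N+1$. A product of orbitals from shells $p$ and $q$ has this form.

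(b) The left side is the squared norm of the projection of $\phi({\bf r})\delta({\bf r}-{\bf r}')$ onto level $S$ of two oscillators. Pass to the coordinates $({\bf r}\pm{\bf r}')/\sqrt2$. The delta function gives a factor $1/4$, relative shell $j$ gives $\varrho_j(0)$, and center-of-mass shell $n=S-j$ gives $2\|\Pi_n\phi\|^2$. By Mehler's formula, $\varrho_j(0)$ is $1/\pi$ for even $j$ and zero for odd $j$.

(c) By (a), $({\cal K}_Nu)({\bf r})=u_{NN}({\bf r},{\bf r})=u/2\pi$. The kernel is positive almost everywhere and $u\ge0$. By the Perron-Frobenius theorem, $1/2\pi$ is the largest eigenvalue and is simple.
\end{proof}

Part (a) says that the density of a full shell acts as a constant on that shell and on all lower ones. Bruun~\cite{bruun} used the intrashell statement as a Thomas-Fermi approximation, and a related identity for Hartree shifts was observed case by case in Ref.~\cite{vanzyl}.

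\textit{Two estimates.} A primed sum runs over all pairs with $p+q\le\Lambda$ except $p=q\le N$. These pairs enter through the Hermitian form
\begin{equation}
Q(\phi,\psi)={\sum}'\chi_{pq}\Tr(\phi_{pq})^\dagger\psi_{pq}-\frac{\sqrt\Lambda}{4\pi}\langle\phi,\psi\rangle,\qquad
\chi_{pq}=\int\!\frac{dk}{2\pi}\,\frac{\sgn\lambda_p+\sgn\lambda_q}{2(\lambda_p+\lambda_q)} .
\label{Q}
\end{equation}
The following two lemmas are proved in Sec.~\ref{sec:disc}. We write $D=\|\Delta\|$.

\begin{lemma}\label{lower}
For every $\Delta$,
\begin{equation}
\Omega[\Delta]\ge(1/g-C)D^2-\sum_{p\le N}\Tr f(\mu_p,|\Delta_{pp}|).
\label{LB}
\end{equation}
Moreover, $Q(\phi,\phi)\le C\|\phi\|^2$ for all $\phi$, and $|Q(\phi,\psi)|\le C\|\phi\|\|\psi\|$ if $\phi\in\cal P$.
\end{lemma}

Thus $\Omega$ is coercive. Its last term depends on only finitely many components of $\Delta$, so ground states exist.

Call $\Delta$ regular if $D>0$ is small and all subband gaps with $p\le N$ are at least $c_0D$. Constants may depend on $c_0>0$, which in each application depends only on $N$. Let $\alpha^0_k$ be the pair function obtained by keeping only the blocks $\Delta_{pp}$, $p\le N$, in $H_k$.

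\begin{lemma}\label{reduce}
At a regular $\Delta$, the derivative of $\Omega$ in the direction $\phi$ is $2\,{\rm Re}\,{\cal G}(\phi)$, where $\cal G$ is antilinear and
\begin{equation}
{\cal G}(\phi)=\frac{\langle\phi,\Delta\rangle}g-\sum_{p\le N}\Tr\big[(\phi_{pp})^\dagger\Delta_{pp}\,I(\mu_p,|\Delta_{pp}|)\big]-Q(\phi,\Delta)+O(\|\phi\|D^{3/2}).
\label{EL}
\end{equation}
Furthermore,
\begin{equation}
\int\!dk\,\|\alpha_k-\alpha_k^0\|^2\le CD^{3/2},\qquad \int\!dk\,\|\partial_k(\alpha_k-\alpha^0_k)\|^2\le C .
\label{alpha}
\end{equation}
For a diagonal block $p\le N$ both bounds gain a factor $D$, and the omitted blocks change the number of atoms per unit length in that shell by $O(D^{3/2})$.
\end{lemma}

If $\phi\in\cal P$ is of order one and $s\phi$ is regular, integration of Eq.~(\ref{EL}) along the ray from $0$ to $s\phi$ gives the upper bound
\begin{equation}
\Omega[s\phi]\le s^2\|\phi\|^2/g-\sum_{p\le N}\Tr f(\mu_p,s|\phi_{pp}|)+Cs^2 .
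\label{UB}
\end{equation}

\section{Solution of the atypical BCS-BEC crossover}
\label{sec:cross}

We measure the distance from the resonance by
\[
\tau=\sqrt{\mu_N}\quad(\mu_N>0),\qquad \tau=\max\{0,\,2|\mu_N|/\eps^2-1\}\quad(\mu_N\le0).
\]
The first two subsections treat small $\tau$, and the third treats all remaining $\mu$.

\subsection{Locking of the subband gaps}

\begin{theorem}\label{lock}
There is $\eta>0$ such that, for $\tau\le\eta$, every ground state is, up to a constant phase,
\begin{equation}
\Delta=\delta\,(u+w),\qquad w\perp u,\qquad \|w\|\le C\eps L,
\label{shape}
\end{equation}
where $0<\delta\le C\eps^2$ and $L\equiv\ln(1/\delta)\le C[\ln(1/\eps)+\tau/\eps]$. All $(N+1)(N+2)/2$ subband gaps with $p\le N$ equal $\delta[1+O(\eps L)]$, and
\begin{equation}
\frac1{2\eps}=\sum_{p=0}^N\frac{p+1}{N+1}\,I(\mu_p,\delta)+c_N+O\big(\eps L^2+|\mu_N|^{1/2}+\Lambda^{-1/2}\big),
\label{gap}
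\end{equation}
with
\begin{equation}
c_N=\frac{\zeta(1/2)}{2\sqrt2}-\frac{\sqrt2}{\pi(N+1)}\sum_{p<N}\sum_{j\ge1}\frac{\|u_{p,2N+2j-p}\|^2}{\sqrt j}\arctan\sqrt{\frac{N-p}j}.
\label{cN}
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1: the magnitude.} From Eq.~(\ref{LB}), $f\le Cs^{3/2}$ and $\Omega[\Delta]\le0$ we get $D\le C\eps^2$ and $\Omega[\Delta]\ge-CD^{3/2}$. Keeping the shells $N$ and $0$ in Eq.~(\ref{UB}) gives
\[
\Omega[su]\le(N+1)s^2\big[1/(2\eps)-I(\mu_N,s)-c\ln(1/s)+C\big].
\]
Take $s=\eps^3\exp(-A\tau/\eps)$ with a large constant $A$. The bracket is then below $-1$, for the following reasons.

For $\mu_N\le0$, the inequality $K\ge\pi/2$ gives $I\ge1/(2\eps)-\tau/(4\eps)-1/2$, and the logarithm dominates what remains. For $\mu_N>0$ we also use $K\ge\ln(4/\sqrt{1-m})$, which gives
\[
I\ge c(\mu_N+s)^{-1/2}\max\{1,\ln(\mu_N/s)\}.
\]
This is at least $c\eps^{-3/2}$ if $\mu_N\le\eps^3$, and at least $cA/\eps$ otherwise.

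Thus $D^{3/2}\ge cs^2$, so $\ell\equiv\ln(1/D)\le C[\ln(1/\eps)+\tau/\eps]$. In particular, $\eps\ell$ is as small as we wish when $\eta$ and $\eps$ are small.

\textit{Step 2: the shape.} Choose the phase so that $\Delta=\delta u+\Delta_\perp$ with $\delta\ge0$ and $\Delta_\perp\perp u$. Compare $\Delta$ with $su$, where now $s^2=\|\Delta_{NN}\|^2/(N+1)$. Concavity gives $\Tr f(\mu_N,|\Delta_{NN}|)\le(N+1)f(\mu_N,s)$. Lemma~\ref{sum} gives
\[
D^2-\|su\|^2=\langle\Delta,(1-2\pi{\cal K}_N)\Delta\rangle\ge\kappa\|\Delta_\perp\|^2 .
\]
The deep shells contribute at most $C\ell D^2$ to the sum in Eq.~(\ref{LB}). Subtracting Eq.~(\ref{UB}), we find
\[
0\ge\Omega[\Delta]-\Omega[su]\ge\kappa\|\Delta_\perp\|^2/g-C\ell D^2 .
\]
Hence $\delta$ is comparable to $D$, and $w=\Delta_\perp/\delta$ satisfies $\|w\|^2\le C\eps L$. Since $\Delta_{pp}=\delta(P_p+w_{pp})$ for $p\le N$, the ground state is regular, and ${\cal G}=0$.

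\textit{Step 3: the gap equation.} Put $I_p=I(\mu_p,\delta)$ and $I'_p=\delta\,\partial_\delta I_p\in[-I_p,0]$. For a small matrix $X$, the binomial series under the $k$ integral gives
\[
(1+X)\,I(\mu_p,\delta|1+X|)=I_p(1+X)+\tfrac12I'_p(X+X^\dagger)+O(I_p\|X\|^2).
\]
Note that $\Tr w_{NN}=\langle u,w\rangle/2\pi=0$, and that $I_p\le CL$ for $p<N$. The equation ${\cal G}(u)=0$ therefore reads
\begin{equation}
\frac{N+1}{2\eps}=\sum_{p\le N}(p+1)I_p+Q(u,u)+O\big(I_N\|w\|^2+L\|w\|+\delta^{1/2}\big).
\label{testu}
\end{equation}
In particular, $2\eps I_N\le1+C\eps L$. The real part of ${\cal G}(w)=0$, with $I'_N\le0$ and Lemmas~\ref{sum}(c) and~\ref{lower}, gives
\[
\|w\|^2\le2\eps I_N\,(1-\kappa+C\|w\|)\,\|w\|^2+C\eps L\|w\| .
\]
Hence $\|w\|\le C\eps L$, and the remainder in Eq.~(\ref{testu}) is $O(\eps L^2)$.

\textit{Step 4: the constant.} By Lemma~\ref{sum}(a,b), only $p+q=2N+2j$ with $j\ge1$ contributes to the primed sum in $Q(u,u)$, and for each $j$ the weights $\|u_{pq}\|^2$ add up to $N+1$. Put $k_j=(2j-2\mu_N)^{1/2}$. For $p\le q$,
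\[
\chi_{pq}=\frac1{2k_j}-\frac1{\pi k_j}\arctan\frac{v_p}{k_j},
\]
where the last term is present only if $p$ is open. Setting $\mu_N=0$ changes $Q(u,u)$ by $O(|\mu_N|^{1/2})$. Finally,
\[
\sum_{j=1}^{\Lambda/2-N}\frac1{2\sqrt{2j}}=\frac{\sqrt\Lambda}2+\frac{\zeta(1/2)}{2\sqrt2}+O(\Lambda^{-1/2}).
\]
The divergent part cancels the counterterm, and Eq.~(\ref{cN}) follows.
\end{proof}

The first term of $c_N$ is Olshanii's confinement correction~\cite{olshanii}, which is thus the same for every shell. The second describes Pauli blocking of intershell pairs. For $N=1$ one has $u=4\rho^2{\rm e}^{-\rho^2}$ and $\|u_{0,2j+2}\|^2=j^2/4^{j+1}$, so $c_1\approx-0.54$.

\subsection{Three sizes of the fermionic pairs}

The crossover takes place at $\mu_N$ of order $\eps^2$. We parametrize this region by
\begin{equation}
\mu_N=\frac{2\eps^2}{\pi^2}\,K^2\,(2m-1),\qquad 0<m<1 .
\label{param}
\end{equation}
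The derivative of $K^2(2m-1)$ is $K[mE+(1-m)(K-E)]/[m(1-m)]>0$. Each $\mu_N>-\eps^2/2$ therefore corresponds to exactly one $m$.

\begin{theorem}\label{sizes}
Up to factors $1+O(\eps\ln\frac1\eps)$, uniformly for $m$ in compact subsets of $(0,1)$, the gap and the number of atoms per unit length per resonant subband are
\begin{equation}
\delta=\frac{4\eps^2}{\pi^2}K^2\sqrt{m(1-m)},\qquad n_{\rm res}=\frac{4\eps}{\pi^2}K\,[E-(1-m)K],
\label{delta}
\end{equation}
and the pair sizes are
\begin{align}
\xi_0^{(N)}&=\frac{\pi}{\eps K}\bigg[\frac{4-7m+4m^2}{32(1-m)}\bigg]^{1/2},\qquad
\xi_0^{(p)}=\frac{\sqrt{N-p}}{2\delta}\quad(p<N),\label{xiN}\\
\xi_0&=\frac18\Big(\frac{\pi}{\eps K}\Big)^{3/2}\frac{\sqrt{S_N}}{m^{3/4}\sqrt{1-m}},\qquad
S_N=\sum_{p<N}\frac{p+1}{N+1}\sqrt{2(N-p)} .\label{xi0}
\end{align}
Shell $N$ carries a fraction $1-O(\eps)$ of the pair weight $\int dk\,\|\alpha_k\|^2$.
\end{theorem}

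\begin{proof}
Here $\tau=O(\eps)$, so $L=O(\ln\frac1\eps)$, and Eq.~(\ref{gap}) gives $I(\mu_N/\eps^2,\delta/\eps^2)=\frac12+O(\eps L)$. Without the remainder, Eq.~(\ref{I}) gives $\sqrt{2r}=2\eps K/\pi$, which yields Eq.~(\ref{param}) and the stated $\delta$. Since $\partial_sI<0$, the remainder changes $\delta$ by a relative amount $O(\eps L)$.

The singular vectors of $\alpha_k^0$ do not depend on $k$. Its norm and second moment are therefore the sums of $\cal A$ and $\cal B$ over the subband gaps, all of which are $\delta[1+O(\eps L)]$. A resonant subband has ${\cal A}\sim\eps$ and ${\cal B}\sim\eps^{-1}$. A deep subband has ${\cal A}\sim\eps^2$ and ${\cal B}\sim\eps^{-2}$. By Lemma~\ref{reduce} with $D\sim\eps^2$ and the triangle inequality, replacing $\alpha_k$ by $\alpha_k^0$ causes relative errors $O(\eps)$, both in the totals and in each shell.

Equations~(\ref{I})--(\ref{deep}) now give $n_{\rm res}$, Eq.~(\ref{xiN}) and the statement about the weight. To the same accuracy,
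\[
\xi_0^2=\frac{\sum_{p<N}(p+1)\,v_p/(32\delta)}{(N+1)\,m\sqrt{2r(1-m)}/4},
\]
which is Eq.~(\ref{xi0}).
\end{proof}

In this range and for $\Lambda\to\infty$, solving Eq.~(\ref{gap}) with the deep shells and $c_N$ included reduces the relative error of $\delta$ to $O(\eps^2\ln^2\eps)$.

The overlap of the resonant pairs is measured by the product of their size and the subband Fermi momentum $\pi n_{\rm res}/2$~\cite{pistolesi}. As $\eps\to0$ this product tends to
\[
\gamma_{\rm res}=[E-(1-m)K]\bigg[\frac{4-7m+4m^2}{8(1-m)}\bigg]^{1/2},
\]
which runs from $0$ to $\infty$ and does not depend on $N$. Every resonance thus contains a complete BCS-BEC crossover. At its molecular end, $m\to0$, the size $\xi_0^{(N)}$ becomes that of the confinement-induced dimer, $1/(\sqrt2\,\eps)$.

The total condensate behaves differently from each of its components. The resonant shell supplies the norm in Eq.~(\ref{xi}), whereas the long tails of the deep pairs supply the second moment. At fixed $m$,
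\begin{equation}
\xi_0\propto\eps^{-3/2}\propto\delta^{-3/4},\qquad \xi_0^{(N)}\ll\xi_0\ll\xi_0^{(p<N)} .
\end{equation}
The BCS estimate $v_F/\delta$ is too large by a factor of order $\eps^{-1/2}$. The discrepancy noticed in Ref.~\cite{source} therefore grows without bound at weak coupling.

The limiting curve~(\ref{xi0}) has a single minimum, at $3E=2mK$. This gives $m\approx0.79$, $\mu_N\approx0.6\,\eps^2$ and $\xi_0\approx0.54\sqrt{S_N}\,\eps^{-3/2}$. For $N=1$ and $\eps=0.4$ these formulas give $\mu\approx2.1$ and $\sqrt{2\mu}\,\xi_0\approx3.7$, close to the value $k_F\xi_0\approx4$ reported at $\mu=2.1$ in Ref.~\cite{source}. The comparison is only indicative, since this $\eps$ is not small and that trap is finite.

\subsection{Amplitude of the quantum-size oscillations}

Now let $\tau\ge\eta$. Put $\theta=\eps/\sqrt{2|\mu_N|}$ if $\mu_N<0$ and $\theta=0$ otherwise, so that $\theta\le(1+\eta)^{-1/2}$. Define
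\[
{\cal V}=\sum_{p\ {\rm open}}\frac{{\cal K}_p}{\pi v_p},\qquad {\cal M}=1-2\pi\theta\,{\cal K}_N\ge c .
\]
Let $\sigma$ be the largest eigenvalue of ${\cal V}\phi=\sigma{\cal M}\phi$, with $\|\phi\|=1$. This is a finite matrix problem on $\cal P$. It plays the role of the Fermi-surface operator of Ref.~\cite{hs}.

The function $\phi$ is the top eigenfunction of ${\cal V}/\sigma+2\pi\theta{\cal K}_N$, whose kernel is positive. Hence $\sigma$ is simple and we may take $\phi>0$, so that every $\phi_{pp}$ is positive definite. The parameters $\theta,v_p$ range over compact sets. The separation of $\sigma$ from the other eigenvalues and the lower bounds on $\phi_{pp}$, $p\le N$, are therefore uniform.

\begin{theorem}\label{off}
For $\tau\ge\eta$ every ground state is, up to a constant phase, $\Delta=s(\phi+w)$ with $\|w\|\le C\sqrt\eps$. Up to factors $1+O(\sqrt\eps)$,
\begin{equation}
s=\exp\Big[-\frac1{g\sigma}+\frac R{\langle\phi,{\cal V}\phi\rangle}\Big],\qquad
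\xi_0^2=\frac1{8s^2}\,\frac{\sum_pv_p\Tr\phi_{pp}^{-1}}{\sum_pv_p^{-1}\Tr\phi_{pp}},
\label{offres}
\end{equation}
where $R=Q(\phi,\phi)+\sum_p(\pi v_p)^{-1}\Tr[\phi_{pp}^2\ln(8\mu_p\phi_{pp}^{-1})]$ and all sums run over open shells.
\end{theorem}

\begin{proof}
As before, $D\le C\eps^2$. If $\mu_N<0$, then $0\le2\pi\theta/g-I(\mu_N,t)\le Ct^2\eps^{-5}$. For $t\le\eps^3$, Eqs.~(\ref{deep}) and (\ref{UB}) thus give
\[
\Omega[t\phi]\le t^2\big\{\langle\phi,{\cal M}\phi\rangle[1/g-\sigma\ln(1/t)]+C\big\}.
\]
Choosing $\sigma\ln(1/t)-1/g$ to be a large constant shows that $\min\Omega\le-c\,{\rm e}^{-2/(g\sigma)}$.

Write a ground state as $\Delta=s\phi+\Delta_\perp$ with $s\ge0$ and $\langle\phi,{\cal M}\Delta_\perp\rangle=0$. Put $\ell=\ln(1/D)$ and $y=\sigma\ell-1/g$. Since $t^2\ln(D/t)\le D^2$, Eq.~(\ref{LB}) gives
\[
\Omega[\Delta]\ge\langle\Delta,({\cal M}/g-\ell{\cal V})\Delta\rangle-CD^2\ge-(y+C)\langle\Delta,{\cal M}\Delta\rangle+c\ell\|\Delta_\perp\|^2 .
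\]
The two bounds imply $(y+C){\rm e}^{-2y/\sigma}\ge c$, so $|y|\le C$. They then imply $\|\Delta_\perp\|^2\le C\eps D^2$, so $\Delta$ is regular.

In ${\cal G}(\phi)=0$ the large terms linear in $w=\Delta_\perp/s$ vanish, because $\langle\phi,{\cal V}w\rangle=\sigma\langle\phi,{\cal M}w\rangle=0$. What remains is
\[
\langle\phi,{\cal M}\phi\rangle\,[1/g-\sigma\ln(1/s)]=R+O(\sqrt\eps),
\]
which gives $s$. Equations~(\ref{deep}) and (\ref{alpha}) give $\xi_0$. A closed shell $N$ adds only $O(s^2\eps^{-5})$ to the norm and to the second moment, which is negligible.
\end{proof}

For example, if $N=1$ and $\mu_1>0$, the problem reduces to the span of $\varrho_0$ and $\varrho_1$, and
\[
g\sigma=\frac\eps\pi\Big[\frac1{v_0}+\frac1{v_1}+\Big(\frac1{v_0^2}+\frac1{v_1^2}\Big)^{1/2}\Big].
\]
Between resonances the BCS law $\xi_0\propto1/s$ is restored. The ratio of $\xi_0$ at a fixed noninteger $\mu$ to its resonant value is of order $\eps^{3/2}\exp[1/(4\pi\sigma\eps)]$. The growth of the oscillations with decreasing $|a|$, seen in Ref.~\cite{source}, is thus exponential.

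\section{Discussion}
\label{sec:disc}

We now prove the two estimates that control intershell pairing, and then comment on the regularization and on the scope of the model.

\textit{The lower bound (proof of Lemma~\ref{lower}).} Let $X$ and $Y$ be the diagonal Nambu blocks of $\sgn H_k$. Then
\[
\tfrac12\Tr|H_k|=\tfrac12\sum_p\lambda_p\Tr(X_{pp}-Y_{pp})+2\,{\rm Re}\Tr\hat\Delta^\dagger\alpha .
\]
From $(\sgn H_k)^2\le1$ and $(X^2)_{pp}\ge X_{pp}^2$ we get $X_{pp}^2\le1-4\sum_q\alpha_{pq}(\alpha_{pq})^\dagger$. The function $\sqrt x-x/2$ increases on $[0,1]$, so monotonicity of eigenvalues gives
\[
|\Tr X_{pp}|\le\Tr\big(1-4|\alpha_{pp}|^2\big)^{1/2}-2\sum_{q\ne p}\|\alpha_{pq}\|^2 .
\]
The same holds for $Y_{pp}$ with $\alpha_{qp}$ in place of $\alpha_{pq}$.

We now maximize over each block of $\alpha$ separately. For diagonal blocks we use von Neumann's trace inequality and $|\lambda_p|\sqrt{1-4b^2}+2sb\le(\lambda_p^2+s^2)^{1/2}$. For the others we complete the square. The result is
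\[
\tfrac12\Tr|H_k|\le\sum_p\Tr\big(\lambda_p^2+|\hat\Delta_{pp}|^2\big)^{1/2}+\sum_{p\ne q}\frac{\|\hat\Delta_{pq}\|^2}{|\lambda_p|+|\lambda_q|}.
\]
For $p>N$ use $(\lambda_p^2+s^2)^{1/2}\le\lambda_p+s^2/(2\lambda_p)$. Equation~(\ref{LB}) then follows from
\begin{equation}
{\sum}'\|\Delta_{pq}\|^2\int\!\frac{dk}{2\pi(|\lambda_p|+|\lambda_q|)}\le\Big(\frac{\sqrt\Lambda}{4\pi}+C\Big)D^2 .
\label{UV}
\end{equation}
To prove Eq.~(\ref{UV}), put $S=p+q$. The finitely many primed terms with $S\le2N+1$ have $|\lambda_p|+|\lambda_q|\ge1$ and contribute $O(D^2)$. For $S\ge2N+2$ the integral is at most $\chi_S^0=\frac12(S-2N-2\mu_N)^{-1/2}$. By Lemma~\ref{sum}(b), each $\|\Pi_n\Delta\|^2$ is multiplied by a sum of $\chi^0_S/2\pi$ over $S\le\Lambda$ of one parity. This sum is at most $\sqrt\Lambda/4\pi+C$, as required.

Since $\chi_{pq}$ does not exceed the integral in Eq.~(\ref{UV}), we also have $Q(\phi,\phi)\le C\|\phi\|^2$. For the last claim, replace $\chi_{pq}$ by $\chi_S^0$, taken as zero for $S\le2N+1$. This changes only terms with $\min(p,q)\le N$, and by bounded amounts. Because
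\begin{equation}
\sum_q\|\phi_{pq}\|^2=\sum_q\|\phi_{qp}\|^2=\int\varrho_p|\phi|^2\le C\|\phi\|^2\qquad(p\le N),
\label{row}
\end{equation}
the change is a bounded form. The new form is diagonal in the $\Pi_n$. For $n\le2N$ the sum over $S$ equals $\sqrt\Lambda/4\pi+O(1)$, so the corresponding eigenvalues are bounded. \hfill$\square$

\textit{Corrections to the Anderson solution (proof of Lemma~\ref{reduce}).} Split $H_k=H^0+V$, where $V$ contains the primed blocks of $\Delta$. Let $G=(H_k-i\omega)^{-1}$ and $G^0=(H^0-i\omega)^{-1}$. When $H_k$ is invertible,
\[
\alpha_k=\int\!\frac{d\omega}{2\pi}\,G_{12},\qquad
{\cal G}(\phi)=\Big(\frac1g+\frac{\sqrt\Lambda}{4\pi}\Big)\langle\phi,\Delta\rangle-\int\!\frac{dk\,d\omega}{(2\pi)^2}\Tr\hat\phi^\dagger G_{12}.
\]
Put $b_p=|\lambda_p-i\omega|$ and $d_p=(b_p^2+D^2)^{1/2}$. Let $b$ and $d$ be their minima over $p$, which are attained at $p\le N+1$. The set $\{(k,\omega):b<y\}$ has area at most $Cy^{3/2}$, whatever the value of $\mu$. Hence
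\begin{equation}
\int\frac{dk\,d\omega}{d^2}\le\int\frac{dk\,d\omega}{b\,d}\le C\int_0^\infty\frac{y^{1/2}\,dy}{y\sqrt{y^2+D^2}}\le CD^{-1/2}.
\label{area}
\end{equation}
We also need
\begin{equation}
{\sum}'\frac{\|\phi_{pq}\|^2}{d_pd_q}\le\frac{C\|\phi\|^2}d .
\label{HS}
\end{equation}
Every primed pair has $\max(b_p,b_q)\ge1/2$, so Eq.~(\ref{row}) handles the terms with $\min(p,q)\le N$. For $p,q>N$ put $t=1+k^2+|\omega|$. Then $d_p\ge c(p+1+t)$ and $d\le Ct$. Using $2/(d_pd_q)\le d_p^{-2}+d_q^{-2}$, these terms are bounded by $C\int|\phi|^2(h+t)^{-2}({\bf r},{\bf r})$. Mehler's formula gives ${\rm e}^{-\beta h}({\bf r},{\bf r})\le1/(2\pi\beta)$, so the last kernel is at most $1/(2\pi t)$. This proves Eq.~(\ref{HS}).

Let $T=\sum_pd_p^{-1/2}P_p$, and write $G^0=T\Gamma T$ and $W=TVT$. By regularity, $\Gamma$ has operator norm at most $C$, and its Nambu off-diagonal part has operator norm at most $CD/d$. By Eq.~(\ref{HS}), $\|W\|\le CDd^{-1/2}\le CD^{1/2}$. Thus
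\[
G=T\sum_{j\ge0}\Gamma(-W\Gamma)^j\,T
\]
converges for all $k$ and $\omega$, and $H_k$ is invertible.

Split $\hat\phi=\phi^0+\phi'$ in the same way as $\hat\Delta$. Then $\|T\phi^0T\|\le C\|\phi\|/d$ and $\|T\phi'T\|\le C\|\phi\|/\sqrt d$. Since $\Gamma$ is diagonal in the shell index, only $\phi^0$ contributes at $j=0$, and only $\phi'$ at $j=1$. The terms are as follows.

(i) The term $j=0$ gives exactly the sum over $p\le N$ in Eq.~(\ref{EL}).

(ii) In the term $j=1$, replace $G^0$ by the normal-state resolvent. The frequency integral of $[(\lambda_p-i\omega)(\lambda_q+i\omega)]^{-1}$ then produces $\chi_{pq}$, and hence $Q$. The two resolvents differ only for $p\le N$, by at most $CD/(b_pd_p)$. Since $b_pb_q\ge b/2$, Eq.~(\ref{row}) bounds the error in the integrand by $C\|\phi\|D^2/(bd)$.

(iii) The terms $j\ge2$ with $\phi^0$ total at most $C\|\phi\|D^2/d^2$. The terms $j\ge3$ with $\phi'$ total at most $C\|\phi\|D^3/d^2$.

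(iv) The term $j=2$ with $\phi'$ has three Nambu off-diagonal vertices. One factor $\Gamma$ must therefore be off-diagonal too, which gives $C\|\phi\|D^3/d^{5/2}\le C\|\phi\|D^2/d^2$.

By Eq.~(\ref{area}), all the errors integrate to $O(\|\phi\|D^{3/2})$. This proves Eq.~(\ref{EL}).

For the pair function, use the same series and $\partial_kG=-kG\tau_3G$, where $\tau_3$ is the Nambu Pauli matrix. They give
\[
\|G-G^0\|\le CDd^{-3/2},\qquad \|\partial_k(G-G^0)\|\le C|k|Dd^{-5/2}.
\]
Write $d^2=d_*^2+\omega^2$. Integration over $\omega$ yields $CDd_*^{-1/2}$ and $C|k|Dd_*^{-3/2}$. We have $\int dk/d_*\le CD^{-1/2}$ by the bound on $I$. We also have $\int k^2dk/d_*^3\le CD^{-2}$, by using $\lambda_p$ as the variable in each shell $p\le N+1$. Equation~(\ref{alpha}) follows.

In a diagonal block $p\le N$ the terms linear in $V$ vanish. Both pointwise bounds then gain a factor $CDd^{-1/2}\le CD^{1/2}$, which gives the extra factor $D$. The change in the shell density is at most $C\int dk\,d\omega\,D^2/d^2=O(D^{3/2})$. \hfill$\square$

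\textit{The ultraviolet regularization.} By Lemma~\ref{sum}(b), two atoms in their center-of-mass ground state have a binding energy $E_b$ given by
\[
\frac1g+\frac{\sqrt\Lambda}{4\pi}=\frac1{4\pi}\sum_{j=0}^{\Lambda/2}(2j+E_b)^{-1/2}.
\]
As $\Lambda\to\infty$ this becomes $\zeta(\frac12,E_b/2)=\sqrt2/\eps$, the exact equation for a three-dimensional contact interaction in a waveguide~\cite{olshanii}. At weak coupling $E_b\simeq\eps^2$, which explains the threshold $\mu_N=-\eps^2/2$.

Reference~\cite{source} instead subtracts $1/\lambda$ from the inverse quasiparticle energy in every state. In a uniform waveguide, with principal values understood, this leaves the open subbands unchanged and makes the kernel of each closed subband negative. Suppose $\mu_N<0$, and retain any finite number of subbands. Projecting that gap equation onto $\Delta$ and dropping the negative terms gives $D^2/g\le CD^2\max\{1,\ln(1/D)\}$. Hence $D\le{\rm e}^{-c/\eps}$, whereas Theorem~\ref{sizes} gives a gap of order $\eps^2$ for $0<m<1/2$. In this limit the subtraction cancels the term that binds the dimer, and so removes the molecular half of the crossover.

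\textit{Range of validity.} The theorems concern the pairing functional~(\ref{Omega}) with an order parameter independent of the axial coordinate. We have not treated a longitudinal trap, and the constants in the error bounds have not been evaluated. Two effects absent from this model, and from that of Ref.~\cite{source}, matter in a real gas. The Hartree field of the deep shells is of order $\eps$, larger than the resonance width $\eps^2$. It shifts the resonance and can split a shell with $N\ge2$. Fluctuations are also strong in one dimension, although coupling to deeper bands can weaken them~\cite{saraiva}. We do not claim that the scaling functions survive these effects unchanged.

\section{Conclusions}
\label{sec:conc}

We have solved the atypical BCS-BEC crossover of a harmonic waveguide at weak coupling within BdG theory, keeping all intersubband pairing. At every resonance the order parameter takes the shape of the resonant shell density. All occupied subbands then share one gap, fixed by Eq.~(\ref{gap}), and the resonant shell passes through a complete crossover that is the same for all shells. The total pair size scales as $l_\perp(l_\perp/|a|)^{3/2}$ at a resonance and is exponentially large between resonances. The exponent $3/2$ belongs to neither component alone, and so it is a signature of the coherent mixture of BCS and BEC-like condensates proposed in Ref.~\cite{source}.

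\begin{thebibliography}{99}
\bibitem{cross} D. M. Eagles, Phys. Rev. \textbf{186}, 456 (1969); for a review, G. C. Strinati \textit{et al.}, Phys. Rep. \textbf{738}, 1 (2018).
\bibitem{source} A. A. Shanenko, M. D. Croitoru, A. V. Vagov, V. M. Axt, A. Perali, and F. M. Peeters, Phys. Rev. A \textbf{86}, 033612 (2012), arXiv:1203.3325.
\bibitem{anderson} P. W. Anderson, J. Phys. Chem. Solids \textbf{11}, 26 (1959).
\bibitem{shape} J. M. Blatt and C. J. Thompson, Phys. Rev. Lett. \textbf{10}, 332 (1963); A. Perali \textit{et al.}, Solid State Commun. \textbf{100}, 181 (1996); A. A. Shanenko and M. D. Croitoru, arXiv:cond-mat/0508062.
\bibitem{drop} A. A. Shanenko \textit{et al.}, arXiv:0910.2345; Y. Chen \textit{et al.}, arXiv:1107.5450.
\bibitem{twoband} A. Guidini and A. Perali, arXiv:1407.3109; Y. Yerin, H. Tajima, P. Pieri, and A. Perali, arXiv:1907.13344.
\bibitem{dutta} S. Dutta and E. J. Mueller, arXiv:1508.03352.
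\bibitem{valentinis} D. Valentinis, D. van der Marel, and C. Berthod, arXiv:1601.04521.
\bibitem{bruun} G. M. Bruun, arXiv:1403.6876.
\bibitem{hs} C. Hainzl and R. Seiringer, Phys. Rev. B \textbf{77}, 184517 (2008), arXiv:0801.4159.
\bibitem{oneD} J. N. Fuchs, A. Recati, and W. Zwerger, Phys. Rev. Lett. \textbf{93}, 090408 (2004); F. Chevy and G. Orso, Phys. Rev. A \textbf{107}, 043317 (2023); E. Gradova and F. Chevy, arXiv:2608.02007.
\bibitem{elliptic} M. Casas \textit{et al.}, Phys. Rev. A \textbf{44}, 4915 (1991); M. Marini, F. Pistolesi, and G. C. Strinati, Eur. Phys. J. B \textbf{1}, 151 (1998).
\bibitem{vanzyl} B. P. van Zyl, R. K. Bhaduri, A. Suzuki, and M. Brack, arXiv:cond-mat/0209460.
\bibitem{olshanii} M. Olshanii, Phys. Rev. Lett. \textbf{81}, 938 (1998); T. Bergeman, M. G. Moore, and M. Olshanii, \textit{ibid.} \textbf{91}, 163201 (2003).
\bibitem{pistolesi} F. Pistolesi and G. C. Strinati, Phys. Rev. B \textbf{49}, 6356 (1994).
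\bibitem{saraiva} T. T. Saraiva \textit{et al.}, Phys. Rev. Lett. \textbf{125}, 217003 (2020).
\end{thebibliography}

\end{document}
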